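\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CRK}{\operatorname{Cr}_2(\KK)}
\newcommand{\Jonq}{\operatorname{Jonq}(\KK)}
\newcommand{\Jonqz}{\operatorname{Jonq}_0(\KK)}

\begin{document}

\title{Centralizers of Jonqui\`eres twists\\ through traces and determinants}
\author{Claude}
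\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\KK$ be an algebraically closed field. S.~Zhao described the centralizers of base-wandering Jonqui\`eres twists in the plane Cremona group $\CRK$, and deduced a classification of the subgroups isomorphic to $\ZZ^2$. We give a short proof of both theorems. The geometric and formal analysis of the original proof is replaced by taking the trace and the determinant of one equation between $2\times2$ matrices. The argument also shows that the centralizer of a Jonqui\`eres twist is virtually abelian in every characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\KK$ of arbitrary characteristic. We write $\CRK$ for the group of birational self-maps of $\PP^2_\KK$, and $\Cent(f)$ for the centralizer of $f$ in this group. The \emph{degree} $\deg(f)$ is the common degree of three coprime homogeneous polynomials defining $f$. It satisfies $\deg(fg)\le\deg(f)\deg(g)$ and $\deg(f^{-1})=\deg(f)$.

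\paragraph{Four types of elements.}
By theorems of Gizatullin, Cantat and Diller--Favre, each $f\in\CRK$ has exactly one of the following types (see \cite{DF01}, and \cite{CanDol12,CGL21} for positive characteristic).
\begin{enumerate}
\item \emph{Elliptic}: $\deg(f^n)$ is bounded.
\item \emph{Jonqui\`eres twist}: $\deg(f^n)$ has linear growth. Then $f$ is conjugate into the Jonqui\`eres group defined below, it has only one invariant rational fibration, and it is not conjugate to an automorphism of a projective surface.
\item \emph{Halphen twist}: $\deg(f^n)$ has quadratic growth.
\item \emph{Loxodromic}: $\deg(f^n)$ has exponential growth.
\end{enumerate}

\paragraph{The Jonqui\`eres group.}
Choose affine coordinates $(x,y)$. For $\sigma\in\PGL_2(\KK)$ and $A=(a_{ij})\in\GL_2(\KK(x))$, let $[\sigma,A]$ be the transformation
\[
(x,y)\longmapsto\left(\sigma(x),\ \frac{a_{11}(x)y+a_{12}(x)}{a_{21}(x)y+a_{22}(x)}\right).
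\]
It determines $A$ up to a factor in $\KK(x)^*$. These transformations form the \emph{Jonqui\`eres group} $\Jonq$. The \emph{action on the base} of $f=[\sigma,A]$ is $\overline f=\sigma$, and the kernel of $f\mapsto\overline f$ is $\Jonqz=\PGL_2(\KK(x))$. A Jonqui\`eres twist $f\in\Jonq$ is \emph{base-wandering} if $\overline f$ has infinite order. We often denote a transformation by the image of $(x,y)$.

If $u$ is a function or a matrix of functions of $x$, put $u^\tau=u\circ\tau$. Then
\[
[\sigma,A]\,[\tau,B]=[\sigma\tau,A^\tau B],\qquad [\tau,B]^{-1}=[\tau^{-1},(\adj B)^{\tau^{-1}}],
\]
where $\adj B$ is the adjugate matrix. Thus $[\sigma,A]$ and $[\tau,B]$ commute if and only if $\sigma\tau=\tau\sigma$ and
\begin{equation}\label{eq:comm}
A^\tau B=c\,B^\sigma A\qquad\text{for some }c\in\KK(x)^*.
\end{equation}
If the entries of $A$ are polynomials without a common factor and $N$ is their largest degree, then
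\begin{equation}\label{eq:deg}
N\le\deg[\sigma,A]\le N+2.
\end{equation}
The first inequality holds because the second coordinate of $[\sigma,A]$ is then in lowest terms. The second follows by putting both coordinates over a common denominator.

\paragraph{Main results.}
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{Zhao \cite[Theorem 1.1]{Zha22}}]\label{zz}
Let $\Gamma\subset\CRK$ be isomorphic to $\ZZ^2$. After conjugation by a birational map from $\PP^2$ to a projective rational surface $X$, the group $\Gamma$ has a basis $(f,g)$ of one of the following four kinds, which exclude each other.
\begin{enumerate}
\item $\Gamma\subset\Aut(X)$, and $f,g$ are elliptic.
\item $\Gamma\subset\Aut(X)$, and $f,g$ are Halphen twists with a common invariant elliptic fibration.
\item At least one of $f,g$ is a Jonqui\`eres twist, and for some $m,n\ge1$ the group $\langle f^m,g^n\rangle$ lies in a one-dimensional $\KK(x)$-torus of $\Jonqz=\PGL_2(\KK(x))$.
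\item $f$ is a base-wandering Jonqui\`eres twist, $g$ is elliptic, and in suitable affine coordinates either
\begin{itemize}
\item $g=(\alpha x,\beta y)$ and $f=(\eta(x),yR(x^k))$, with $\alpha^k=1$; or
\item $\operatorname{char}\KK=0$, $g=(\alpha x,y+1)$ and $f=(\eta(x),y+R(x))$, with $R(\alpha x)=R(x)$.
\end{itemize}
Here $\alpha,\beta\in\KK^*$, $k\geq 1$, $R\in\KK(x)$, and $\eta\in\PGL_2(\KK)$ is an element of infinite order with $\eta(\alpha x)=\alpha\eta(x)$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollary 1.4]{Zha22}}]\label{faithful}
A subgroup $\Gamma\simeq\ZZ^2$ of $\Jonq$ which acts faithfully on the base is of the first kind.
\end{cor}

The difficulty lies in the centralizer of a base-wandering twist. Its description, \cite[Theorem 3.2]{Zha22}, takes up most of that paper. We prove it as Theorem~\ref{main} below. Our statement is slightly sharper in positive characteristic, where an unspecified torsion group in Zhao's statement is shown to have order at most two. This extends \cite[Corollary 3.3]{Zha22} to all characteristics:

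\begin{cor}\label{virtab}
The centralizer of a Jonqui\`eres twist in $\CRK$ is virtually abelian.
\end{cor}

\paragraph{Previously known results.}
Centralizers of loxodromic elements and of Halphen twists were understood before \cite{Zha22}, by the work of Gizatullin, Cantat and Blanc--Cantat \cite{Giz80,Can11,BC16}. Like Zhao, we use their results to dispose of these two types in Theorem~\ref{zz}. They play no part in Theorem~\ref{main}. Over $\mathbf C$, Blanc--D\'eserti \cite{BD15} treated elliptic elements of infinite order; we do not need their classification. Cerveau--D\'eserti \cite{CD12} treated twists in $\Jonqz$ over $\mathbf C$, and began the study of base-wandering twists.

Zhao's proof first constructs an algebraically stable model of a base-wandering twist $f$ on a conic bundle. Indeterminacy points on wandering fibers are handled by an argument on persistent points which goes back to Cantat (see also \cite[Theorem 1.6]{LU21}). Those on invariant fibers require an infinite chain of blow-ups, simultaneous formal normal forms, and a separate study of the second invariant fiber. The fiberwise centralizer is found with the help of the geometry of finite order automorphisms of conic bundles. We know of no other proof. The recent paper \cite{NZ26} on commuting skew products concerns fiber degrees at least two, and refers to \cite{Zha22} for the birational case.

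We keep Zhao's distinction between wandering and invariant fibers, and we replace the constructions above by three observations.
\begin{itemize}
\item On the fiberwise centralizer, the determinant takes at most two values modulo squares (Section~\ref{sec:zero}).
\item The degree is, up to a bounded error, a sum of local terms. The orbits of $\overline f$ which cause degree growth form a finite nonempty set, and the centralizer permutes them (Section~\ref{sec:orbits}).
\item If such an orbit is a fixed point, then the trace of \eqref{eq:comm} controls $c$ at that point, and its determinant gives a relation $\tau^\ell=\sigma^m$ (Section~\ref{sec:local}).
\end{itemize}
The computations with invariant sections in Section~\ref{sec:zero} follow \cite[\S5]{CD12} and \cite[\S3.3]{Zha22}. Hilbert's Theorem~90 is also used in \cite{Zha22} to obtain normal forms.

\paragraph{Comparison with other results.}
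Our local terms are distances in the Bruhat--Tits trees of $\PGL_2(\KK(x))$ \cite[Chapter II]{Ser80}, and Lemma~\ref{minimal} is the matrix form of choosing a vertex on the axis of a hyperbolic isometry. The action of $\Jonq$ on the restricted product of these trees was used by Lonjou--Przytycki--Urech \cite{LPU} to study groups of elliptic elements. No result about trees is needed below.

With $c=1$, equation \eqref{eq:comm} is the consistency condition for two linear difference systems. In characteristic zero, Sch\"afke--Singer \cite{SS19} reduce consistent systems for two independent shifts or dilations to constant coefficients. This is a linear counterpart of Corollary~\ref{faithful}; we do not use it.

\section{Elements other than base-wandering twists}

\subsection{Bounded groups, loxodromic elements and Halphen twists}

The following published results are used only in Section~\ref{sec:proofs}.

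\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(Weil, Sumihiro; see \cite{LU21} and \cite[\S1.1]{LPU}.)} A subgroup of $\CRK$ on which the degree is bounded is conjugate to a group of automorphisms of a projective rational surface.
\item \textup{(\cite[Corollary 4.7]{BC16}.)} A loxodromic element generates a subgroup of finite index in its centralizer.
\item \textup{(\cite{Giz80,Can11}; see \cite[\S4]{CGL21} for characteristics $2$ and $3$.)} The centralizer of a Halphen twist is conjugate to a group of automorphisms of a projective rational surface which preserves an elliptic fibration.
\end{enumerate}
\end{thm}

\subsection{Twists acting trivially on the base}

Let $f\in\Jonq$ be a Jonqui\`eres twist. Its invariant rational fibration is unique, so $\Cent(f)\subset\Jonq$. We put
\[
\Cent_0(f)=\Cent(f)\cap\Jonqz,\qquad \Cent_b(f)=\{\overline g\mid g\in\Cent(f)\}.
\]
The next statement and the invariant $\Delta$ in its proof are due to Cerveau--D\'eserti \cite{CD12}.

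\begin{prop}\label{fiberwise}
If $h\in\Jonqz$ is a Jonqui\`eres twist, then $\Cent_b(h)$ is finite and $\Cent_0(h)$ is a one-dimensional $\KK(x)$-torus.
\end{prop}

\begin{proof}
Write $h=[\Id,M]$ and $\Delta=(\Tr M)^2/\det M$. Since $h^2\neq\Id$, we have $\Tr M\ne0$, and we scale $M$ so that $\Tr M=1$. If $\Delta$ were constant, the Cayley--Hamilton theorem would put all powers of $M$ in $\KK I+\KK M$, and $h$ would be elliptic by \eqref{eq:deg}. So $\Delta\notin\KK$.

If $[\tau,B]$ commutes with $h$, then $M^\tau=cBMB^{-1}$, whence $\Delta^\tau=\Delta$. The extension $\KK(x)/\KK(\Delta)$ is finite, so there are finitely many such $\tau$. When $\tau=\Id$, taking traces gives $c=1$, that is, $B\in\KK(x)[M]$. Hence $\Cent_0(h)=\KK(x)[M]^*/\KK(x)^*$. This is a one-dimensional torus, because $\Delta\ne4$ means that $M$ has distinct eigenvalues.
\end{proof}

\section{Base-wandering twists}

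In this section $f=[\sigma,A]$ is a base-wandering Jonqui\`eres twist, and $Z$ is the centralizer of $\sigma$ in $\PGL_2(\KK)$. Thus $\Cent_b(f)\subset Z$. We choose the coordinate $x$ so that one of the following holds.
\begin{itemize}
\item \emph{Multiplicative case}: $\sigma(x)=qx$, where $q$ is not a root of unity, and $Z=\{x\mapsto\gamma x\}\simeq\KK^*$.
\item \emph{Additive case}: $\sigma(x)=x+1$, $\operatorname{char}\KK=0$, and $Z=\{x\mapsto x+\gamma\}\simeq\KK$.
\end{itemize}
In both cases $Z$ fixes the fixed points of $\sigma$, and acts freely on the rest of $\PP^1$. In particular, an orbit of $\langle\sigma\rangle$ is either infinite or a fixed point, and a rational function invariant under a nontrivial power of $\sigma$ is constant.

\begin{thm}\label{main}
Let $f\in\Jonq$ be a base-wandering Jonqui\`eres twist.
\begin{enumerate}
\item Either $\Cent_0(f)$ has at most two elements, or it is conjugate in $\Jonqz$ to one of the groups $\{(x,ty)\mid t\in\KK^*\}$ and $\{(x,y+t)\mid t\in\KK\}$.
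\item The group $\Cent_b(f)$ contains $\langle\overline f\rangle$ with finite index. It is the product of an infinite cyclic group and a finite cyclic group.
\end{enumerate}
\end{thm}

We prove the first part in Section~\ref{sec:zero}, and the second in Sections~\ref{sec:orbits} and~\ref{sec:local}. The two proofs are independent.

\subsection{The fiberwise centralizer}\label{sec:zero}

The group $\Jonq$ permutes the \emph{sections} $\{y=s(x)\}$, where $s\in\KK(x)\cup\{\infty\}$. The section $s$ is fixed by $[\tau,B]$ if and only if the homography $B$ sends $s$ to $s^\tau$. When two elements commute, each permutes the fixed sections of the other.

\begin{lem}\label{shape}
Let $g\in\Jonq$ and $t\in\KK^*$.
\begin{enumerate}
\item If $t\ne1$ and $g$ commutes with $(x,ty)$, then $g=(\overline g(x),R(x)y^{\pm1})$ for some $R\in\KK(x)^*$. The exponent $-1$ requires $t=-1$.
\item If $g$ commutes with $(x,y+t)$, then $g=(\overline g(x),y+R(x))$ for some $R\in\KK(x)$.
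\end{enumerate}
\end{lem}

\begin{proof}
The fixed sections of $(x,ty)$ are $0$ and $\infty$. So $g$ permutes them, and if it exchanges them, commutation gives $t=t^{-1}$. The only fixed section of $(x,y+t)$ is $\infty$. So in the second case $g=(\overline g(x),Q(x)y+R(x))$, and commutation gives $Qt=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $h=[\Id,M]\in\Cent_0(f)$. By \eqref{eq:comm} we have $AMA^{-1}=cM^\sigma$, so
\[
\Tr M=c\,(\Tr M)^\sigma,\qquad \det M=c^2(\det M)^\sigma.
\]
The finite set of points where $\det M$ has odd order is therefore $\sigma$-invariant, and so lies in $\{0,\infty\}$. Hence the homomorphism
\[
\det:\Cent_0(f)\longrightarrow\KK(x)^*/\KK(x)^{*2}
\]
takes its values among the classes of $1$ and $x$. If it is injective, we are done.

Otherwise we can choose $h\neq\Id$ with $\det M=1$. Then $(\Tr M)^2$ is $\sigma$-invariant, hence constant, and the eigenvalues of $M$ lie in $\KK$. After a conjugation in $\Jonqz$, we may assume that $h=(x,ty)$ with $t\in\KK^*\setminus\{1\}$, or that $h=(x,y+1)$.

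\emph{First case: $h=(x,ty)$.} By Lemma~\ref{shape}, $f=(\sigma(x),R(x)y^{\pm1})$. So $f^2=(\rho(x),S(x)y)$, with $\rho=\sigma^2$. We claim that
\begin{equation}\label{eq:nocob}
S^2\ne u^\rho/u\qquad\text{for all }u\in\KK(x)^*.
\end{equation}
Indeed, equality would give $f^{2n}=(\rho^n(x),S_n(x)y)$ with $S_n^2=u^{\rho^n}/u$, and $\deg(f^{2n})$ would be bounded.

A section $s\neq0,\infty$ fixed by $f^2$ would satisfy $S=s^\rho/s$, contrary to \eqref{eq:nocob}. Thus every element of $\Cent_0(f)$ permutes $0$ and $\infty$, and has the form $(x,u(x)y^{\pm1})$. With the exponent $-1$, commutation with $f^2$ reads $S^2=u^\rho/u$, which is excluded. With the exponent $+1$ it reads $u^\rho=u$, so $u\in\KK^*$. It follows that $\Cent_0(f)$ is $\{(x,uy)\mid u\in\KK^*\}$ if $f=(\sigma(x),Ry)$, and $\{(x,\pm y)\}$ if $f=(\sigma(x),R/y)$.

\emph{Second case: $h=(x,y+1)$.} Now $f=(\sigma(x),y+R(x))$. There is no $u\in\KK(x)$ with $R=u^\sigma-u$, since otherwise $f$ would be conjugate to the elliptic element $(\sigma(x),y)$. Hence $\infty$ is the only section fixed by $f$, and every element of $\Cent_0(f)$ has the form $(x,a(x)y+b(x))$. Such a map commutes with $f$ if and only if
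\[
a^\sigma=a\qquad\text{and}\qquad(1-a)R=b^\sigma-b.
\]
The first equation makes $a$ constant. The second then forces $a=1$, as we could otherwise take $u=b/(1-a)$. It reduces to $b\in\KK$. So $\Cent_0(f)=\{(x,y+b)\mid b\in\KK\}$.
\end{proof}

\subsection{Local degrees and essential orbits}\label{sec:orbits}

For $p\in\PP^1(\KK)$, let $v_p$ be the order of vanishing at $p$. For a matrix $B$, let $v_p(B)$ be the least order of its entries. The \emph{local degree} of $g=[\tau,B]$ at $p$ is
\[
d_p(g)=v_p(\det B)-2v_p(B).
\]
It is a nonnegative integer, it does not change when $B$ is rescaled, and it vanishes for all but finitely many $p$. For $\Omega\subset\PP^1$ put $d_\Omega(g)=\sum_{p\in\Omega}d_p(g)$. From $v_p(BC)\ge v_p(B)+v_p(C)$ and $v_p(u^\tau)=v_{\tau(p)}(u)$ we get
\begin{equation}\label{eq:sub}
d_\Omega(gh)\le d_{\overline h(\Omega)}(g)+d_\Omega(h)\qquad(g,h\in\Jonq).
\end{equation}
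Suppose that the entries of $B$ are polynomials without a common factor, of largest degree $N$. Then $v_\infty(B)=-N$, and $v_p(B)=0$ for $p\ne\infty$. Since $\sum_pv_p(\det B)=0$, we find $d_{\PP^1}(g)=2N$. By \eqref{eq:deg},
\begin{equation}\label{eq:total}
\tfrac12\,d_{\PP^1}(g)\le\deg(g)\le\tfrac12\,d_{\PP^1}(g)+2.
\end{equation}
In particular $\deg(g^n)$ grows at most linearly, so an element of $\Jonq$ is either elliptic or a Jonqui\`eres twist.

We call an orbit $\Omega$ of $\langle\sigma\rangle$ in $\PP^1$ \emph{essential} for $f$ if the sequence $(d_\Omega(f^n))_{n\ge1}$ is unbounded.

\begin{lem}\label{essential}
The set of essential orbits is finite and nonempty. It is permuted by $\Cent_b(f)$, and it does not change when $f$ is conjugated by an element of $\Jonqz$.
\end{lem}

\begin{proof}
For each orbit $\Omega$, inequality \eqref{eq:sub} gives $d_\Omega(f^n)\le n\,d_\Omega(f)$. So only the finitely many orbits with $d_\Omega(f)>0$ contribute to $d_{\PP^1}(f^n)$. This sum is unbounded by \eqref{eq:total}, so one of these orbits is essential.

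Let $g\in\Jonq$ with $\overline g\in Z$. Then $\Omega'=\overline g(\Omega)$ is again an orbit, and \eqref{eq:sub} gives
\[
d_\Omega(g^{-1}f^ng)\le d_{\Omega'}(g^{-1})+d_{\Omega'}(f^n)+d_\Omega(g).
\]
Hence, if $\Omega$ is essential for $g^{-1}fg$, then $\Omega'$ is essential for $f$. The remaining assertions follow by taking $g\in\Cent(f)$ and $g\in\Jonqz$ respectively.
\end{proof}

\begin{prop}\label{infinite}
If $f$ has an infinite essential orbit, then $\langle\sigma\rangle$ has finite index in $\Cent_b(f)$.
\end{prop}

\begin{proof}
Let $\Omega$ be such an orbit, and let $p\in\Omega$. By Lemma~\ref{essential}, the stabilizer of $\Omega$ has finite index in $\Cent_b(f)$. An element $\tau$ of this stabilizer satisfies $\tau(p)=\sigma^j(p)$ for some $j$. Since $Z$ acts freely away from the fixed points of $\sigma$, we get $\tau=\sigma^j$.
\end{proof}

\subsection{Trace and determinant at an invariant fiber}\label{sec:local}

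Suppose now that a fixed point $p$ of $\sigma$ is an essential orbit. Let $\OO\subset\KK(x)$ be the local ring at $p$. Its maximal ideal is generated by $z$, where $z=x$ if $p=0$ and $z=1/x$ if $p=\infty$.

Conjugation by $\Jonqz$ changes neither $\Cent_b(f)$ nor the essential orbits. We may therefore assume that
\[
\ell=d_p(f)
\]
is minimal among the $\Jonqz$-conjugates of $f$. We have $\ell\ge1$, since $d_p(f^n)\le n\ell$. Scale $A$ so that $v_p(A)=0$. Then $v_p(\det A)=\ell$, and $A(p)$ has rank one.

\begin{lem}\label{minimal}
The matrix $A(p)$ is not nilpotent.
\end{lem}

\begin{proof}
Suppose that it is. Then $A^\sigma A$ vanishes at $p$, so $d_p(f^2)\le2\ell-2$. If $\ell=1$, this makes $d_p(f^n)$ bounded, by \eqref{eq:sub}. Hence $\ell\ge2$.

After conjugation by a constant matrix, $a_{12}$ is a unit and the other three entries of $A$ lie in $z\OO$. Since $\det A\in z^2\OO$, we have $a_{21}\in z^2\OO$. Conjugating $f$ by $(x,zy)$ replaces $A$ with
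\[
\begin{pmatrix}z^\sigma&0\\0&1\end{pmatrix}A\begin{pmatrix}z^{-1}&0\\0&1\end{pmatrix}
=\begin{pmatrix}(z^\sigma/z)\,a_{11}&z^\sigma a_{12}\\ a_{21}/z&a_{22}\end{pmatrix}.
\]
This matrix vanishes at $p$, and its determinant has order $\ell$. The new local degree is at most $\ell-2$, contrary to minimality.
\end{proof}

After conjugating by a constant matrix and multiplying $A$ by a constant, we thus have
\[
A(p)=\diag(1,0).
\]

We next record how $Z$ acts near $p$. Put $e=1$ in the multiplicative case, and $e=2$ in the additive case. For $\tau\in Z$, let $\chi(\tau)$ be the class of $z^\tau/z$ modulo $z^e$. Explicitly,
\[
\chi(x\mapsto\gamma x)=\gamma\ \ (p=0),\qquad \chi(x\mapsto\gamma x)=\gamma^{-1}\ \ (p=\infty),\qquad \chi(x\mapsto x+\gamma)=1-\gamma z.
\]
In each case $\chi:Z\to(\OO/z^e\OO)^*$ is an injective homomorphism, and $z^\tau\equiv z\pmod{z^e}$. It follows that
\begin{equation}\label{eq:cong}
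u^\tau\equiv u\quad(u\in\OO),\qquad\qquad \frac{w^\tau}{w}\equiv\chi(\tau)^{v_p(w)}\quad(w\in\KK(x)^*)
\end{equation}
modulo $z^e$. For the second congruence, write $w$ as a unit times a power of $z$.

\begin{prop}\label{relation}
Every $g\in\Cent(f)$ satisfies $\overline g^{\,\ell}=\sigma^{\pm d_p(g)}$ for one choice of sign.
\end{prop}

\begin{proof}
Write $g=[\tau,B]$ with $v_p(B)=0$, and put $m=d_p(g)=v_p(\det B)$. The determinant of \eqref{eq:comm} is
\begin{equation}\label{eq:det}
\frac{(\det A)^\tau}{\det A}=c^2\,\frac{(\det B)^\sigma}{\det B}.
\end{equation}
Both fractions are units of $\OO$, so $c$ is a unit. Evaluating \eqref{eq:comm} at $p$ gives
\[
\begin{pmatrix}b_{11}(p)&b_{12}(p)\\0&0\end{pmatrix}=c(p)\begin{pmatrix}b_{11}(p)&0\\b_{21}(p)&0\end{pmatrix}.
\]
Hence the nonzero matrix $B(p)$ is diagonal. Replacing $g$ by $g^{-1}=[\tau^{-1},(\adj B)^{\tau^{-1}}]$ exchanges its two diagonal entries and does not change $m$. So we may assume that $b_{11}(p)\ne0$, which means that $\Tr(AB)$ is a unit.

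By \eqref{eq:cong}, equation \eqref{eq:comm} reduces to $AB\equiv c\,BA\pmod{z^e}$. Taking traces gives $c\equiv1\pmod{z^e}$. Equation \eqref{eq:det} now reduces to $\chi(\tau)^\ell=\chi(\sigma)^m$. As $\chi$ is injective, $\tau^\ell=\sigma^m$.
\end{proof}

\begin{exa}
The twist $(qx,x^\ell y)$ commutes with $(\gamma x,x^my)$ exactly when $\gamma^\ell=q^m$. So the relation in Proposition~\ref{relation} cannot be improved in general.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{essential} there is an essential orbit. If it is infinite, Proposition~\ref{infinite} applies. If it is a fixed point, Proposition~\ref{relation} shows that $\tau\mapsto\tau^\ell$ is a homomorphism from $\Cent_b(f)$ to $\langle\sigma\rangle$, and its kernel has at most $\ell$ elements. In either case $\Cent_b(f)$ is a finitely generated abelian group of rank one, so it contains $\langle\sigma\rangle$ with finite index. Its torsion subgroup is a finite subgroup of $\KK^*$ in the multiplicative case, and is trivial in the additive case. It is therefore cyclic.
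\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{zz}]
By Theorem~\ref{known}(2), $\Gamma$ has no loxodromic element. Since $\Gamma$ is abelian and $\deg(f^ig^j)\le\deg(f^i)\deg(g^j)$, the elliptic elements of $\Gamma$ form a subgroup $E$. If $E=\Gamma$, the same inequality bounds the degree on $\Gamma$, and Theorem~\ref{known}(1) gives case~1.

Assume that $E\ne\Gamma$. Choose a basis $(f,g)$ with $f\notin E$. Replacing $g$ by $fg$ if necessary, we also have $g\notin E$. If $f$ is a Halphen twist, then by Theorem~\ref{known}(3) we may assume that $\Gamma$ acts by automorphisms preserving an elliptic fibration. As an automorphism, $g$ is not a Jonqui\`eres twist. So it is a Halphen twist, and we are in case~2.

Otherwise $f$ is a Jonqui\`eres twist, and after conjugation $\Gamma\subset\Cent(f)\subset\Jonq$. If $\overline f$ has finite order $r$, apply Proposition~\ref{fiberwise} to $f^r$. The image of $\Gamma$ in $\PGL_2(\KK)$ has finite order $n$, and $f^n,g^n$ lie in the torus $\Cent_0(f^r)$. This is case~3.

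It remains to treat a group $\Gamma$ which contains a base-wandering twist, now denoted by $h$. By Theorem~\ref{main}(2), the image of $\Gamma$ in $\PGL_2(\KK)$ has rank one. So $\Gamma\cap\Jonqz$ has rank one as well, and we can choose a new basis $(f,g)$ such that
\[
\Gamma\cap\Jonqz=\langle g^k\rangle,\qquad k\ge1.
\]
Then $\eta=\overline f$ has infinite order, and $\overline g$ has order $k$. Choose $x$ so that $\overline h$ is a dilation or a translation. Since $\overline g$ commutes with $\overline h$, we have $\overline g(x)=\alpha x$ for a primitive $k$-th root of unity $\alpha$, with $k=1$ in the additive case. Thus $\eta(\alpha x)=\alpha\eta(x)$, and $\KK(x)/\KK(x^k)$ is a Galois extension whose group is generated by $x\mapsto\alpha x$.

The element $g^k\in\Cent_0(h)$ has infinite order. After a conjugation in $\Jonqz$, Theorem~\ref{main}(1) leaves two possibilities.

\emph{First case: $g^k=(x,ty)$, where $t$ is not a root of unity.} By Lemma~\ref{shape}, $g=(\alpha x,Q(x)y)$, and $\prod_{i=0}^{k-1}Q(\alpha^ix)=t$. Choose $\beta\in\KK^*$ with $\beta^k=t$. Then $Q/\beta$ has norm one, so by Hilbert's Theorem~90 it equals $u(x)/u(\alpha x)$ for some $u\in\KK(x)^*$. Conjugation by $(x,u(x)y)$ turns $g$ into $(\alpha x,\beta y)$. By Lemma~\ref{shape} again, $f=(\eta(x),S(x)y)$. Commutation with $g$ says that $S(\alpha x)=S(x)$, that is, $S(x)=R(x^k)$ for some $R\in\KK(x)$.

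\emph{Second case: $\operatorname{char}\KK=0$ and $g^k=(x,y+t)$ with $t\neq0$.} Rescale $y$ so that $t=k$. By Lemma~\ref{shape}, $g=(\alpha x,y+Q(x))$, and $Q-1$ has trace zero over $\KK(x^k)$. By the additive form of Hilbert's Theorem~90, $Q(x)-1=u(x)-u(\alpha x)$ for some $u\in\KK(x)$. Conjugation by $(x,y+u(x))$ turns $g$ into $(\alpha x,y+1)$. Then $f=(\eta(x),y+R(x))$ by Lemma~\ref{shape}, and commutation with $g$ says that $R(\alpha x)=R(x)$.

In both cases $g$ is elliptic. Since $E\ne\Gamma$, the element $f$ is not elliptic, so it is a base-wandering twist. This is case~4.

Finally, the four cases exclude each other. In case~1 all elements of $\Gamma$ are elliptic. In case~2 there is a Halphen twist and no Jonqui\`eres twist. In cases~3 and~4 there is a Jonqui\`eres twist, so $\Gamma$ has a unique invariant rational fibration. The action on its base is finite in case~3 and infinite in case~4.
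\end{proof}

\begin{proof}[Proof of Corollary~\ref{faithful}]
If $\Gamma$ contained a Jonqui\`eres twist $f$, then $f$ would be base-wandering and $\Cent_b(f)$ would contain $\ZZ^2$. This contradicts Theorem~\ref{main}(2). So all elements of $\Gamma$ are elliptic, and $\Gamma$ is of the first kind.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{virtab}]
Let $f\in\Jonq$ be a Jonqui\`eres twist. If $\overline f$ has finite order $r$, then $\Cent(f)$ lies in $\Cent(f^r)$, which is virtually abelian by Proposition~\ref{fiberwise}. Otherwise Theorem~\ref{main} shows that $\Cent_0(f)\times\langle f\rangle$ is abelian and has finite index in $\Cent(f)$.
\end{proof}

\end{document}
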